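\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{An elementary construction of resolute\\ and symmetric matching mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider marriage markets with $n$ women and $n$ men, each of whom
strictly ranks the opposite side. Bubboloni, Gori and Meo proved by
group-theoretic methods that a matching mechanism can be both resolute and
symmetric (gender fair) exactly when $n$ is odd, and that no such mechanism is
minimally optimal. We give a short, self-contained proof. Call a matching a
mirror of a preference profile if exchanging the names of partners leaves the
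profile unchanged. If there are mirrors, giving all individuals their favorite
mirror images produces a matching. If there are none and $n$ is odd, the profile
itself tells the two sides apart, and one of them can be asked to propose. The
only fact about permutations that we need is their decomposition into cycles.
\end{abstract}

\section{Introduction}

In the marriage model of Gale and Shapley (1962), $n$ women and $n$ men rank each
other and must be divided into couples. A matching mechanism is resolute if it
always returns a single matching. It is symmetric if every renaming of the
individuals, whether it preserves the two sides or exchanges them, renames the
outcome in the same way. Deferred acceptance is resolute but not symmetric, since
the proposing side is fixed in advance.

Axioms of this kind go back to Masarani and Gokturk (1989), and symmetry is
equivalent to the gender fairness of \"Ozkal-Sanver (2004). Endriss (2020) and
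Bade and Root (2023) study the weaker requirement in which only one exchange of
the sides is considered. Whether full symmetry is compatible with resoluteness
was settled by Bubboloni, Gori and Meo (2025), henceforth BGM, as follows.
\begin{itemize}
\item[(A)] For even $n$, no mechanism is both resolute and symmetric
(Theorem \ref{imp}).
\item[(B)] For odd $n$, some mechanism is both resolute and symmetric
(Theorem \ref{pos}).
\item[(C)] Every resolute and symmetric mechanism gives, at some profile, all the
individuals their last choices (Theorem \ref{imp}).
\end{itemize}
The purpose of this paper is to prove these three results by elementary means.

The difficult one is (B), and the only earlier proof we know is that of
BGM.\footnote{We refer to their results by the numbering of arXiv:2404.01404.}
They first reduce the problem to finding, for each profile, a matching that
centralizes the stabilizer of the profile (their Theorems 1 and 10). They then
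show that stabilizers are semiregular (Theorem 12). Finally, they construct a
matching in the centralizer of an arbitrary semiregular group of renamings, by
counting orbits, applying Cauchy's theorem and working from orbit representatives
(Theorem 11). They remark that a different proof appears hard to find. The second
step has a short proof, recorded for side-preserving renamings by Ishida (2026,
Lemma 4.1), but we know of no earlier way around the other two.

We avoid both of those steps by writing a mechanism down. The new ingredient is
the rule that assigns to each individual his or her favorite mirror image. The
rule makes no arbitrary choice, so its symmetry is immediate, and its symmetry
shows in one line that it returns a matching (Lemma \ref{rule}).

The other ingredients have precedents. BGM also exploit the oddness of $n$ through
a side-exchanging involution, and the short argument for semiregularity just
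mentioned is one step of our Lemma \ref{odd}. At profiles without mirrors we
choose the proposing side by means of a least renaming of the profile. This idea
is due to Pini et al.\ (2009), who compare lexicographically least signatures of
the two sides,\footnote{They dispose of ties by asserting that the stable matching
is then unique, which in view of (C) cannot hold in general. In our construction,
the ties are exactly the profiles handled by the mirror rule.} and canonical
labelings serve a similar purpose in voting (Xia, 2024). Our proposal procedure is
a familiar variant of the Boston mechanism (see Abdulkadiro\u{g}lu and S\"onmez,
2003). For (A) and (C) we use the cyclic profiles of BGM. Our only contribution
there is to write them additively, so that one short computation gives both
results.

Sections 2 and 3 fix the notation and the model. Section 4 states the results and
introduces the mirror rule, Section 5 records a by-product of the construction,
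and Section 6 concludes. The whole proof of (A), (B) and (C) is in Appendix
\ref{main-proofs} and relies on no result from the literature.

\section{Basic preliminaries}

Let $I$ be a finite set. Functions from $I$ to $I$ are composed from right to
left. For such a function $f$ and a permutation $\varphi$ of $I$, we write
$f^\varphi=\varphi f\varphi^{-1}$. Then $(f^\varphi)^\psi=f^{\psi\varphi}$ and
$(fg)^\varphi=f^\varphi g^\varphi$, and $f^\varphi=f$ means that $f$ and
$\varphi$ commute.

\section{Setup of the model}

\subsection{Preference profiles and matchings}

Fix $n\ge2$. The two \emph{sides} of the market are the set of women
$W=\{1,\dots,n\}$ and the set of men $M=\{n+1,\dots,2n\}$, and $I=W\cup M$. A
\emph{preference profile} $p$ gives each $z\in I$ a list
\[
p(z)=[p_1(z),\dots,p_n(z)]
\]
of all the members of the opposite side, from best to worst. Thus $p$ consists of
$n$ functions $p_k:I\to I$, where $p_k(z)$ is the $k$-th choice of $z$. A
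\emph{matching} is a function $\mu:I\to I$ that sends each individual to the
opposite side and satisfies $\mu^2=id_I$; in particular, it is a permutation. We
write $\mathcal P$ for the set of profiles and $\mathcal M$ for the set of
matchings.

\subsection{Symmetric matching mechanisms}

A \emph{renaming} is a permutation of $I$ that either preserves both sides or
exchanges them. Let $G^*$ be the set of renamings, and $G$ the set of those that
preserve the sides. A renaming $\varphi$ turns a matching $\mu$ into the matching
$\mu^\varphi$, and a profile $p$ into the profile $p^\varphi$ consisting of the
functions $p_1^\varphi,\dots,p_n^\varphi$. Explicitly,
\begin{equation}\label{rename}
p^\varphi(\varphi(z))=[\varphi(p_1(z)),\dots,\varphi(p_n(z))].
\end{equation}
We say that $\varphi$ \emph{fixes} $p$ if $p^\varphi=p$, that is, if $\varphi$
commutes with every $p_k$.

\begin{definition}
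A \emph{resolute matching mechanism} is a function $F:\mathcal P\to\mathcal M$.
It is \emph{symmetric} if $F(p^\varphi)=F(p)^\varphi$ for all $p\in\mathcal P$
and $\varphi\in G^*$. It is \emph{minimally optimal} if $F(p)\ne p_n$ for all
$p\in\mathcal P$, that is, if somebody always avoids his or her last choice.
\end{definition}

These are the notions of BGM, with a singleton identified with its element.
Gender fairness imposes $F(p^\varphi)=F(p)^\varphi$ only for
$\varphi\in G^*\setminus G$. As BGM observe, it is equivalent to symmetry: for any
matching $\mu$, each $\varphi\in G$ is the product of the elements $\varphi\mu$
and $\mu$ of $G^*\setminus G$.

\section{Main results}\label{results}

\subsection{Possibility and impossibility results}

The next two statements, proved in Appendix \ref{main-proofs}, together amount to
Theorems 2--5 of BGM.

\begin{theorem}[Bubboloni, Gori and Meo, 2025]\label{imp}
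If $F$ is a resolute and symmetric matching mechanism, then $n$ is odd and $F$ is
not minimally optimal.
\end{theorem}

\begin{theorem}[Bubboloni, Gori and Meo, 2025]\label{pos}
For every odd $n$, some resolute matching mechanism is symmetric.
\end{theorem}

\subsection{The mirror rule}

A matching is itself a renaming, so it may fix a profile. Our proof of Theorem
\ref{pos} rests on the following notion.

\begin{definition}
A \emph{mirror} of $p\in\mathcal P$ is a matching that fixes $p$. The
\emph{mirror images} of $z\in I$ at $p$ are the individuals $\tau(z)$, where
$\tau$ ranges over the mirrors of $p$. If $p$ has a mirror, $A(p):I\to I$ is the
function that sends each $z$ to the mirror image of $z$ that comes first in
$p(z)$.
\end{definition}

Different individuals may use different mirrors. For instance, the profile
\[
p=\begin{array}{|ccc||ccc|}
\hline
1&2&3&4&5&6\\
\hline\hline
4&5&6&1&2&3\\
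5&6&4&3&1&2\\
6&4&5&2&3&1\\
\hline
\end{array}\,,
\]
taken from Appendix D.2 of BGM, has the mirrors $(14)(26)(35)$, $(16)(25)(34)$
and $(15)(24)(36)$. Women $1$, $2$ and $3$ find their first choices in the first,
second and third mirror, respectively, and so do men $4$, $5$ and $6$. Hence
$A(p)=(14)(25)(36)$. This is a matching, although it is not a mirror.

\section{A by-product: stability at almost every profile}

A matching is \emph{stable} if no woman and man prefer each other to their
partners. By Theorem \ref{imp}, a resolute and symmetric mechanism cannot always
select a stable matching. Our construction shows that the exceptions can be very
rare. The next result, proved in Appendix \ref{extra-proof}, plays no part in the
proofs of Theorems \ref{imp} and \ref{pos}.

\begin{proposition}\label{extra}
For odd $n$, there is a resolute and symmetric matching mechanism that can be
evaluated in $O(n^3)$ steps and selects a stable matching at all but a fraction
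at most $(n!)^{1-n}$ of the profiles.
\end{proposition}

\section{Conclusions and future research}

The role of parity can be summarized as follows. When $n$ is odd, a profile either
tells the two sides apart or has a mirror, and each alternative gives a way of
matching that ignores names. When $n$ is even, a cyclic profile does neither. We
have made no attempt to obtain stability at profiles with mirrors. It would be
interesting to have a polynomial-time resolute and symmetric mechanism that
selects a stable matching whenever symmetry allows it.

\appendix

\section{Proofs of the results of Section \ref{results}}\label{main-proofs}

\begin{proof}[Proof of Theorem \ref{imp}]
Identify $I$ with the integers modulo $2n$, the women being the even residues and
the men the odd ones. List the odd residues as $d_1,\dots,d_n$, with $d_n=n$ if
$n$ is odd, and define a profile by $p_k(z)=z+d_k$. The renaming $z\mapsto z+1$
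fixes $p$, so by symmetry it commutes with $\mu=F(p)$. Hence $\mu(z)=z+d$ for all
$z$, where $d=\mu(0)$ is odd. From $\mu^2=id_I$ we get $2d=0$, so $d\in\{0,n\}$.
Therefore $d=n$, the number $n$ is odd, and $\mu=p_n$.
\end{proof}

Two lemmas are needed for Theorem \ref{pos}.

\begin{lemma}\label{odd}
Let $n$ be odd. If some $\varphi\in G^*\setminus G$ fixes $p$, then $p$ has a
mirror.
\end{lemma}

\begin{proof}
Every cycle of $\varphi$ alternates between women and men. As $n$ is odd, some
cycle contains an odd number $m$ of women, and so has length $2m$. Then
$\tau=\varphi^m$ exchanges the sides and fixes $p$. For $z$ in that cycle and
every $k$,
\[
\tau^2(p_k(z))=p_k(\tau^2(z))=p_k(z).
\]
The cycle contains a woman and a man, and their two lists cover $I$. Thus
$\tau^2=id_I$, and $\tau$ is a mirror.
\end{proof}

\begin{lemma}\label{rule}
Suppose that $p$ has a mirror. Then:
\begin{itemize}
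\item[$(i)$] for every $\varphi\in G^*$, the profile $p^\varphi$ has a mirror and
$A(p^\varphi)=A(p)^\varphi$;
\item[$(ii)$] $A(p)$ is a matching.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ A matching $\tau$ commutes with $p_k$ if and only if $\tau^\varphi$
commutes with $p_k^\varphi$. So the mirrors of $p^\varphi$ are the matchings
$\tau^\varphi$ with $\tau$ a mirror of $p$, and the mirror images of $\varphi(z)$
at $p^\varphi$ are the individuals $\tau^\varphi(\varphi(z))=\varphi(\tau(z))$.
By \eqref{rename}, the best of them is $\varphi(A(p)(z))$.

$(ii)$ The function $\alpha=A(p)$ sends each individual to the opposite side.
Given $z\in I$, take a mirror $\tau$ with $\alpha(z)=\tau(z)$. Since $\tau$ fixes
$p$, it commutes with $\alpha$ by $(i)$. Hence
\[
\alpha(\alpha(z))=\alpha(\tau(z))=\tau(\alpha(z))=\tau(\tau(z))=z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
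If $p$ has a mirror, set $F(p)=A(p)$. By Lemma \ref{rule}, it remains to deal
with the profiles without mirrors, and these form a set closed under renaming.
Fix any linear order on $\mathcal P$, and let $p$ have no mirror.

We first choose a side. Let $p^*$ be the least of the profiles $p^\psi$ with
$\psi\in G^*$. Take $\psi$ with $p^\psi=p^*$, and set $X(p)=\psi^{-1}(W)$. If
also $p^\chi=p^*$, then $\chi^{-1}\psi$ fixes $p$, so it preserves the sides by
Lemma \ref{odd}, and $\chi^{-1}(W)=\psi^{-1}(W)$. Thus $X(p)$ does not depend on
$\psi$. For $\varphi\in G^*$, the least renaming of $p^\varphi$ is again $p^*$,
and it is reached through $\psi\varphi^{-1}$. Therefore
\begin{equation}\label{side}
X(p^\varphi)=\varphi(X(p)).
\end{equation}

Now let that side propose. In each round, every single member of $X(p)$ proposes
to his or her favorite single member of the other side, and whoever receives
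proposals is permanently matched to his or her favorite proposer. The two sides
always have equally many singles and every round creates a couple, so the
procedure ends with a matching. Call it $F(p)$.

Compare the procedures at $p$ and at $p^\varphi$. If $\varphi$ maps the singles
of the first onto those of the second at the start of a round, then by
\eqref{rename} and \eqref{side} it does the same for the proposals and the new
couples of that round, and hence for the remaining singles. By induction,
$F(p^\varphi)=F(p)^\varphi$.
\end{proof}

\section{Proof of Proposition \ref{extra}}\label{extra-proof}

We use the theorem of Gale and Shapley (1962): for each profile and each side $X$
there is a stable matching that all the members of $X$ weakly prefer to every
stable matching, and deferred acceptance finds it in $O(n^2)$ steps. Since
preferences are strict, this $X$-optimal stable matching is unique.

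\begin{proof}[Proof of Proposition \ref{extra}]
In the proof of Theorem \ref{pos}, let $F(p)$ be instead the $X(p)$-optimal
stable matching when $p$ has no mirror. By \eqref{rename}, a renaming $\varphi$
turns the $X$-optimal stable matching of $p$ into the $\varphi(X)$-optimal stable
matching of $p^\varphi$. So $F$ is still symmetric, by \eqref{side}.

A profile fixed by a given matching is determined by the lists of the women.
Hence at most $n!\,(n!)^n$ of the $(n!)^{2n}$ profiles have a mirror, and $F$
selects a stable matching at all the others.

A mirror $\tau$ is determined by $\tau(1)$, because it must pair $p_k(1)$ with
$p_k(\tau(1))$ for every $k$. So the mirrors are found by testing $n$ candidates.
To find $X(p)$, call a profile $q$ \emph{normal} if $q(1)=[n+1,\dots,2n]$ and the
women $2,\dots,n$ appear in increasing order in $q(n+1)$. Order $\mathcal P$ by
putting the normal profiles first and breaking ties lexicographically. For each
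$z\in I$ there is exactly one $\psi\in G^*$ with $\psi(z)=1$ and $p^\psi$ normal:
the list of $z$ dictates the new names on the opposite side, and the list of
$p_1(z)$ dictates the remaining ones. So $p^*$ and $X(p)$ are found by comparing
$2n$ candidates. Each candidate of either kind takes $O(n^2)$ steps.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

Abdulkadiro\u{g}lu, A., S\"onmez, T., 2003. School choice: A mechanism design
approach. American Economic Review 93, 729--747.

Bade, S., Root, J., 2023. Royal processions: Incentives, efficiency and fairness
in two-sided matching. arXiv:2301.13037.

Bubboloni, D., Gori, M., Meo, C., 2025. Resolute and symmetric mechanisms for
two-sided matching problems. Journal of Mathematical Economics 118, 103130.
arXiv:2404.01404.

Endriss, U., 2020. Analysis of one-to-one matching mechanisms via SAT solving:
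Impossibilities for universal axioms. Proceedings of AAAI 2020.

Gale, D., Shapley, L.S., 1962. College admissions and the stability of marriage.
American Mathematical Monthly 69, 9--15.

Ishida, Y., 2026. Regular anti-phase templates in the stable marriage problem: A
generator criterion, its converse, and a counting bound. arXiv:2607.10306.

Masarani, F., Gokturk, S.S., 1989. On the existence of fair matching algorithms.
Theory and Decision 26, 305--322.

\"Ozkal-Sanver, \.I., 2004. A note on gender fairness in matching problems.
Mathematical Social Sciences 47, 211--217.

Pini, M.S., Rossi, F., Venable, K.B., Walsh, T., 2009. Manipulation and gender
neutrality in stable marriage procedures. Proceedings of AAMAS 2009.
arXiv:0909.4437.

Xia, L., 2024. Computing most equitable voting rules. arXiv:2410.04179.

\endgroup

\end{document}
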